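\documentclass{amsart}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calT}{\mathcal{T}}

\title[Minimal Complete Permutation Sets by Counting Paths]{Largest Minimal Complete Sets of Permutations by Counting Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of permutations of $1,\dots,n$ is pair-complete if every ordered pair of distinct indices appears, in that order, in one of its members. It is inversion-complete if this holds for every decreasing pair. Balandraud, Queyranne and Tardella showed that the largest minimal sets of these two kinds have $\max\{n,\lfloor n^2/4\rfloor\}$ and $\lfloor n^2/4\rfloor$ members, respectively, and they classified the extremal sets. We give a short proof of both theorems, including the classifications. In place of Mantel's Theorem and the accompanying case analyses, we count the paths that start at a source of an associated digraph. This count gives the upper bound, and its equality case gives the extremal sets of both problems.
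\end{abstract}

\maketitle

Fix an integer $n\ge2$ and put $[n]=\{1,\dots,n\}$. We write a permutation $\pi\in S_n$ as the word $\pi(1)\cdots\pi(n)$, and say that $\pi$ \emph{covers} $(x,y)$ if $x$ stands to the left of $y$ in this word. Let
\[
A_n=\{(x,y)\in[n]^2: x\ne y\},\qquad I_n=\{(x,y)\in[n]^2: x>y\}
\]
be the sets of \emph{pairs} and of \emph{inversions}. For $R\in\{I_n,A_n\}$, a set $P\subseteq S_n$ is \emph{$R$-complete} if its members together cover all of $R$, and it is \emph{minimal} if deleting any member destroys this property. We say \emph{inversion-complete} when $R=I_n$ and \emph{pair-complete} when $R=A_n$. The largest sizes of minimal sets of these two kinds are denoted by $\gamma_I(n)$ and $\gamma_P(n)$, and the collections of minimal sets attaining them by $\calQ^*_n$ and $\calP^*_n$. A \emph{transversal} of a family of disjoint sets is a set formed by choosing one element from each of them.

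Balandraud, Queyranne and Tardella \cite{BQT} determined both numbers and both collections, motivated by a question on Carath\'eodory numbers \cite{QT}. They associate a graph with each minimal set, show that it has no triangle, and apply Mantel's Theorem \cite{Mantel} with its equality case. Further case analyses then identify the two sides of the resulting bipartite graph and the directions of its edges. Each of these steps is carried out once for inversions and once for pairs.

Malvenuto et al.~\cite{MMOP} prove the formula for $\gamma_I(n)$, also from Mantel's Theorem, and study its analogues in other reflection groups. The formula for $\gamma_P(n)$ is older. A pair-complete set is the same thing as a realizer of the $n$-element antichain, and Maurer and Rabinovitch \cite{MR} characterized the critical digraphs of minimal realizers of antichains and deduced that $\gamma_P(n)=\lfloor n^2/4\rfloor$ for $n\ge4$.\footnote{This description follows the abstract of \cite{MR}. The attribution of Lemma~\ref{lem:paths} to that paper, and our understanding that it concludes by Tur\'an's theorem, rest on recollection. No proof below depends on either.}

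\medbreak
We reprove the two theorems of \cite{BQT}. Section~\ref{sec:inv} establishes the first.

\begin{theorem}\label{thm:inv}
\begin{enumerate}[(i)]
\item $\gamma_I(n)=\lfloor n^2/4\rfloor$ for all $n\ge2$.
\item If $n=2k\ge4$, then $\calQ^*_n$ consists of the transversals of one family of $k^2$ disjoint subsets of $S_n$, each of size $((k-1)!)^2$. Hence $|\calQ^*_n|=((k-1)!)^{2k^2}$.
\item If $n=2k+1\ge5$, then $\calQ^*_n$ consists of the transversals of two families, which have no transversal in common. Each family has $k(k+1)$ disjoint members of size $(k-1)!\,k!$. Hence $|\calQ^*_n|=2\,((k-1)!\,k!)^{k(k+1)}$.
\end{enumerate}
\end{theorem}

\noindent
The idea is to keep the directions of the edges. Apart from one degenerate case, the digraph of a minimal set has no circuit and has at most one path from any vertex to any other. If it has $s$ sources, then at most $s(n-s)$ paths start at a source, and every arc is the last arc of one of them. This is the upper bound. At equality every arc must leave a source, which gives the classification.

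\medbreak
Section~\ref{sec:pairs} deduces the second theorem from the same lemmas. Here $\tau\circ Q=\{\tau\circ\pi:\pi\in Q\}$.

\begin{theorem}\label{thm:pairs}
\begin{enumerate}[(i)]
\item $\gamma_P(n)=\max\{n,\lfloor n^2/4\rfloor\}$ for all $n\ge2$.
\item If $n\ge5$, then $\calP^*_n=\{\tau\circ Q:\tau\in S_n,\ Q\in\calQ^*_n\}$.
\item If $n\ge5$, then $\calP^*_n$ is in bijection with $\binom{[n]}{\lfloor n/2\rfloor}\times\calQ^*_n$, where the first factor is the set of $\lfloor n/2\rfloor$-element subsets of $[n]$.
\end{enumerate}
\end{theorem}

\noindent
The proofs use no outside result, but several ingredients are borrowed. Critical digraphs and their basic structure (Lemma~\ref{lem:paths}) go back to \cite{MR}. For inversions, the exclusion of two arc-disjoint paths is also in \cite[Section~3]{MMOP}, where it serves to exclude triangles. The extremal families, the circular shifts and the bijection in Theorem~\ref{thm:pairs}(iii) are those of \cite{BQT}. Digraphs with unique paths are well studied, under the names unipathic and singly connected (see, e.g., \cite{DJ}, where the number of sources enters a running time), and we claim no priority for the elementary inequality in Lemma~\ref{lem:count}. The simplification lies in using this count and its equality case for both problems, so that triangles, Mantel's Theorem and the analysis of orientations are not needed.

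\section{Minimal Inversion-Complete Sets of Permutations}\label{sec:inv}

The lemmas of this section treat both values of $R$ together. Throughout, $m=\lfloor n^2/4\rfloor$, and paths and circuits are directed and have at least one arc. A set $Y\subseteq[n]$ is \emph{balanced} if $|Y|\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$. We always have $|Y|(n-|Y|)\le m$, with equality exactly when $Y$ is balanced.

Let $P$ be a minimal $R$-complete set. By minimality, we can select for each $\pi\in P$ a pair of $R$ covered by $\pi$ and by no other member of $P$. The selected pairs are the arcs of a \emph{critical digraph} $D$ on $[n]$. It has $|P|$ arcs, and
\begin{equation}\label{eq:one}
\begin{gathered}
\text{each member of $P$ covers exactly one arc of $D$, and}\\
\text{each arc of $D$ is covered by exactly one member of $P$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:paths}
If $D$ has a circuit, then $R=A_n$ and $|P|\le n$. Otherwise $D$ has at most one path from any vertex to any other.
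\end{lemma}

\begin{proof}
Indices decrease along inversions, so a circuit requires $R=A_n$. Every permutation covers an arc of the circuit, namely the arc leaving whichever of its vertices stands leftmost. There are at most $n$ such arcs, so $|P|\le n$ by~\eqref{eq:one}.

Now let $D$ have no circuit, and suppose that two different paths have the same start and the same end. Following them from the vertex $u$ where they first separate to the vertex $v$ where they next meet, we get two arc-disjoint paths from $u$ to $v$. We have $(u,v)\in R$, since $u\neq v$ and, when $R=I_n$, indices decrease along a path. Thus some $\pi\in P$ puts $u$ to the left of $v$. Each of the two paths must then take a step to the right in $\pi$. So $\pi$ covers two arcs, contrary to~\eqref{eq:one}.
\end{proof}

\begin{lemma}\label{lem:count}
Let $D=([n],E)$ be a digraph with no circuit and with at most one path from any vertex to any other. Let $X$ be its set of sources (vertices with no entering arc) and $Y=[n]\setminus X$. Then $|E|\le m$. If $|E|=m$ and $n\ge4$, then $Y$ is balanced and $E=X\times Y$.
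\end{lemma}

\begin{proof}
Let $N$ be the number of paths that start at a source. Every arc is the last arc of such a path: walk backwards from it until a source is reached. Every such path ends in $Y$ and is determined by its two ends. Therefore
\[
|E|\le N\le|X|\,|Y|\le m .
\]
Suppose that $n\ge4$ and all three inequalities are tight. By the third, $Y$ is balanced, so $|X|\ge2$. By the second, each vertex of $Y$ is reached from every source. An arc leaving a vertex of $Y$ would thus be the last arc of $|X|\ge2$ of the counted paths, making the first inequality strict. Hence $E\subseteq X\times Y$, and these two sets have the same size.
\end{proof}

\begin{corollary}\label{cor:upper}
For all $n\ge2$, we have $\gamma_I(n)\le m$ and $\gamma_P(n)\le\max\{n,m\}$.
\end{corollary}

We turn to the extremal sets. Let $Y$ be a nonempty proper subset of $[n]$, and let $X=[n]\setminus Y$. For $(x,y)\in X\times Y$, let $F_Y(x,y)$ be the set of permutations that cover $(x,y)$ and no other pair of $X\times Y$. Such a permutation has the rest of $Y$ to the left of $x$ and the rest of $X$ to the right of $y$, so it reads
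\begin{equation}\label{eq:word}
(\,Y\setminus\{y\}\text{ in some order}\,)\ \ x\ \ y\ \ (\,X\setminus\{x\}\text{ in some order}\,).
\end{equation}
Conversely, every word of this form lies in $F_Y(x,y)$. The sets $F_Y(x,y)$ thus form a family $\calF_Y$ of $|X||Y|$ disjoint sets, each of size $(|X|-1)!\,(|Y|-1)!$. We write $\calT_Y$ for the collection of its transversals.

\begin{lemma}\label{lem:build}
Let $P\in\calT_Y$.
\begin{enumerate}[(a)]
\item If $Y=[c]$ for some $c$, then $P$ is a minimal inversion-complete set.
\item If $n\ge4$ and $Y$ is balanced, then $P$ is a minimal pair-complete set, and $X\times Y$ is the set of pairs that it covers exactly once. In particular, $P$ belongs to $\calT_Y$ for only one balanced $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The member of $P$ in $F_Y(x,y)$ is the only one to cover $(x,y)$, and all the others cover $(y,x)$. By \eqref{eq:word}, it also covers $(y',y)$ for every $y'\in Y\setminus\{y\}$ and $(x,x')$ for every $x'\in X\setminus\{x\}$. So each pair within $Y$ is covered at least $|X|$ times, and each pair within $X$ at least $|Y|$ times.

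In (a), the inversions are the pairs of $X\times Y$ together with some pairs within $X$ or within $Y$, so all are covered. In (b), we have $|X|,|Y|\ge2$, so every pair outside $X\times Y$ is covered at least twice. In both cases each member of $P$ is needed for its own pair in $X\times Y$.
\end{proof}

Corollary~\ref{cor:upper} and Lemma~\ref{lem:build}(a) with $c=\lfloor n/2\rfloor$ prove part (i) of Theorem~\ref{thm:inv}.

\begin{lemma}\label{lem:all}
Let $n\ge4$, and let $P$ be a minimal $R$-complete set of size $m$ whose critical digraph has no circuit. Then $P\in\calT_Y$ for some balanced $Y$ with $X\times Y\subseteq R$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:paths} and~\ref{lem:count}, the arc set is $X\times Y$ with $Y$ balanced. Now \eqref{eq:one} says precisely that $P$ is a transversal of $\calF_Y$.
\end{proof}

When $R=I_n$ there is no circuit, and $X\times Y\subseteq I_n$ means that $Y=[c]$ for some~$c$. Lemmas~\ref{lem:build} and~\ref{lem:all} therefore give the disjoint union
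\begin{equation}\label{eq:Q}
\calQ^*_n=\bigsqcup_{c\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}}\calT_{[c]}\qquad(n\ge4).
\end{equation}
There is one value of $c$ for even $n$ and there are two for odd $n$. Since $\calF_{[c]}$ consists of $c(n-c)$ disjoint sets of size $(c-1)!\,(n-c-1)!$, this proves parts (ii) and (iii) of Theorem~\ref{thm:inv}.

\begin{remark}
Formula \eqref{eq:Q} fails for $n=3$, because an extremal digraph may then have a single source. The set $\{231,312\}$ lies in $\calQ^*_3$, and its critical digraph is the path $3\to2\to1$.
\end{remark}

\section{Minimal Pair-Complete Sets of Permutations}\label{sec:pairs}

Consider the $n$ circular shifts of $12\cdots n$, with indices read modulo $n$. The shift that begins with $i$ covers every pair $(i,j)$, and it is the only shift to cover $(i,i-1)$. These shifts thus form a minimal pair-complete set, and $\gamma_P(n)\ge n$. If $m>n$, then $n\ge4$, and Lemma~\ref{lem:build}(b) gives $\gamma_P(n)\ge m$. With Corollary~\ref{cor:upper}, this proves part (i) of Theorem~\ref{thm:pairs}.

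Now let $n\ge5$. Then $m>n$, so by Lemma~\ref{lem:paths} a critical digraph of a member of $\calP^*_n$ has no circuit. Lemmas~\ref{lem:build}(b) and~\ref{lem:all} give
\begin{equation}\label{eq:P}
\calP^*_n=\bigsqcup_{Y\text{ balanced}}\calT_Y\qquad(n\ge5).
\end{equation}
Relabelling by $\tau\in S_n$ carries $F_Y(x,y)$ onto $F_{\tau(Y)}(\tau(x),\tau(y))$. Hence $Q\mapsto\tau\circ Q$ is a bijection from $\calT_{[c]}$ onto $\calT_{\tau([c])}$. Every $c$-element subset of $[n]$ has the form $\tau([c])$, so part (ii) follows by comparing \eqref{eq:Q} with \eqref{eq:P}.

For part (iii), fix for each balanced $Y$ a permutation $\tau_Y$ that maps $\{1,\dots,|Y|\}$ onto $Y$. Given $Z\in\binom{[n]}{\lfloor n/2\rfloor}$ and $Q\in\calT_{[c]}\subseteq\calQ^*_n$, put $Y=Z$ if $c=\lfloor n/2\rfloor$ and $Y=[n]\setminus Z$ otherwise, and send $(Z,Q)$ to $\tau_Y\circ Q$. For each $c$, the set $Y$ runs once through the $c$-element subsets of $[n]$ as $Z$ varies. For each such $Y$, the set $\tau_Y\circ Q$ runs once through $\calT_Y$ as $Q$ varies. The unions \eqref{eq:Q} and \eqref{eq:P} are disjoint, so this map is a bijection onto $\calP^*_n$. This finishes the proof of Theorem~\ref{thm:pairs}.

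\begin{remark}
The same lemmas describe $\calP^*_n$ for $n\le4$, where $\gamma_P(n)=n$. If a critical digraph of $P\in\calP^*_n$ has a circuit, the proof of Lemma~\ref{lem:paths} shows that this circuit has $n$ arcs. A permutation covering exactly one of them lists the vertices in reverse cyclic order, so $P$ is one of the $(n-1)!$ orbits of the circular shift. For $n=2,3$ we have $m<n$, so a circuit must occur, and $|\calP^*_2|=1$, $|\calP^*_3|=2$. For $n=4$, Lemma~\ref{lem:all} adds one transversal for each of the six balanced sets $Y$. None of these is an orbit, since all its members begin with an element of $Y$. Thus $|\calP^*_4|=12$, in agreement with \cite{BQT}.
\end{remark}

\end{document}
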